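\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Proof of Phase Separation for Kagome Bosons with Dominant Sextic Ring Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ring exchange is the leading quantum process in many frustrated magnets, and it tends to make lattice bosons unstable. For hard-core bosons on the kagome lattice, with hopping $t$ and hexagon exchange $K$, phase separation at large $K/t$ has so far been inferred from simulations of finite lattices. We give a rigorous treatment in the thermodynamic limit. At $t=0$ the energy density is exactly piecewise linear, with kinks at fillings $\frac13$ and $\frac23$, and all interfaces have a strictly positive line tension. At small $t/K>0$ the separation persists at least up to lengths $\ell=\exp[c(K/t)^{1/4}]$. Up to corrections $O(t/K)$, the filling passes from each of $0,\frac13,\frac23,1$ to the next within a window of chemical potential of width $O(K/\ell)$, which is smaller than every power of $t/K$. The superfluid density is $O(t/K)$ at all fillings. The proofs need no assumption on the structure of the solids.
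\end{abstract}

\maketitle

Multi-particle exchange acts only where particles are close together, so it competes with the tendency of bosons to spread out. On the square lattice, simulations find that a strong four-site exchange leads to phase separation \cite{RBS}, and on a two-leg ladder this can be seen in an exactly solvable limit \cite{Sheng}. Numerical studies of doped quantum dimer models find the same instability \cite{Ralko}.

On the kagome lattice the elementary exchange involves six sites. Rousseau, Tam, Jarrell, and Moreno \cite{RTJM} studied the corresponding boson model by quantum Monte Carlo on up to 972 sites. They concluded that at large exchange only the solids at fillings $\frac13$ and $\frac23$ survive, and that intermediate fillings phase separate. These solids are related to the honeycomb quantum dimer model, for which numerical work finds plaquette order \cite{MSC,Schlittler}.

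To our knowledge, no proof of this phase separation has been given. The difficulty is that the dimer model at the relevant point is unsolved and has no small parameter. Giuliani and Lieb used reflection positivity to prove columnar order for quantum dimers, but with a dominant potential term \cite{GL}, which is absent here. The closest model for our result is the theorem of Freericks, Lieb, and Ueltschi on the Falicov-Kimball model, where the energy is bounded below by a bulk term plus a positive boundary term \cite{FLU}. Their quantum particles are free, whereas ours are strongly correlated. In this paper we prove a bound of that kind without solving the bulk problem, and then propagate it to exponentially large scales in the presence of hopping.

We consider the Hamiltonian of Ref.~\cite{RTJM},
\begin{equation}
 H=-t\sum_{\langle i,j\rangle}(a_i^\dagger a_j+{\rm H.c.})-K\sum_x X_x ,
\end{equation}
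with $t\ge0$ and $K>0$. The bosons are hard-core, and $X_x=a_1^\dagger a_3^\dagger a_5^\dagger a_6a_4a_2+{\rm H.c.}$ acts on the hexagon centered at $x$. The centers form a triangular lattice $\mathbb T$ of unit spacing. We identify the kagome sites with the \emph{edges} of $\mathbb T$ and the kagome triangles with its \emph{faces}. A hop moves a particle between two edges of a face. The operator $X_x$ flips the six edges at $x$, provided that in each face at $x$ exactly one of the two edges at $x$ is occupied.

The \emph{charge} $q_T\in\{0,1,2,3\}$ of a face $T$ is its number of particles. Every $X_x$ conserves every charge. A face is \emph{active} if $q_T=1$ or $2$. Otherwise it blocks the exchange at its three vertices. An edge is an \emph{interface} if its two faces have different charges. The mean charge is $\nu=3\rho$, where $\rho$ is the filling. Particle-hole symmetry maps $q$ to $3-q$.

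We work with periodic states $\omega$ of the infinite lattice. Let $h_t(\omega)$ be the energy per unit cell, $\alpha(\omega)$ the mean fraction of active faces, and $I(\omega)$ the mean fraction of edges that are interfaces. Let $e_t(\nu)$ be the minimum of $h_t$ at given $\nu$. This convex function is the thermodynamic limit of the canonical ground-state energy. Put $g_t(\mu)=\min_\nu[e_t(\nu)-\mu\nu]$. By a \emph{ground state} we mean a translation-invariant minimizer, at given $\nu$ or at given $\mu$.

The sector $q\equiv1$ at $t=0$ is the honeycomb dimer model. We denote its minimal energy per unit cell by $-\varepsilon K$. Color the vertices of $\mathbb T$ properly with three colors, and let all hexagons of one color resonate independently. This is the pattern proposed in Ref.~\cite{RTJM}, and it gives $\varepsilon\ge\frac13$. The remaining sites can, however, be filled arbitrarily at no cost. All fillings in $[\frac13,\frac23]$ are then degenerate, so counting resonating hexagons cannot decide whether the system separates.

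We can now state our results. Below, $c$ and $C$ denote positive numerical constants that may change from line to line.

\medskip\noindent\textbf{Theorem 1.} \emph{There is $\sigma>0$ such that every periodic state satisfies}
\begin{equation}\label{main}
 h_0(\omega)\ge-\varepsilon K\alpha(\omega)+\sigma K I(\omega).
\end{equation}
\emph{Consequently}
\begin{equation}\label{eos}
 e_0(\nu)=-\varepsilon K\min\{\nu,\,1,\,3-\nu\}.
\end{equation}
\emph{For $k\le\nu\le k+1$, with $k=0,1,2$, every ground state at $t=0$ is a mixture of a state with $q\equiv k$ and a state with $q\equiv k+1$.}

\medskip\noindent\textbf{Theorem 2.} \emph{There are $c,C>0$ with the following properties. Let $0<t/K\le c$ and $\ell=\exp[c(K/t)^{1/4}]$.}

(a) \emph{In every ground state, the average charge $\nu_\Delta$ in a lattice triangle $\Delta$ of any side $R\le\ell$ satisfies}
\[
 \big\langle{\rm dist}(\nu_\Delta,\{0,1,2,3\})\big\rangle\le Ct/K .
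\]

(b) \emph{For $k=0,1,2$ there is $\mu_k=(k-1)\varepsilon K+O(t^2/K)$ such that, for $k+Ct/K\le\nu\le k+1-Ct/K$,}
\[
 0\le e_t(\nu)-\mu_k\nu-g_t(\mu_k)\le CK/\ell .
\]

(c) \emph{Every ground state at chemical potential $\mu$ has}
\begin{align*}
 \nu&\le k+Ct/K&&\text{if }\mu\le\mu_k-CK/\ell,\\
 \nu&\ge k+1-Ct/K&&\text{if }\mu\ge\mu_k+CK/\ell .
\end{align*}

We set $K=1$ in the proofs. Our basic tool is a form of the chessboard estimate \cite{FILS,Biskup}. Reflections in three directions have been used for the honeycomb Hubbard model \cite{FL} and, for finite reflection groups, in the theory of graph norms \cite{CL}. The usual torus argument does not apply to triangular cells, so we prove a version with free boundaries.

Fix an integer $R\ge1$. The lines of $R\mathbb T$, called the \emph{grid}, cut the plane into triangular \emph{cells}. The group $\Gamma$ generated by the reflections in these lines maps any cell to any other in exactly one way. We \emph{cut} the Hamiltonian by removing all hopping terms that involve an edge on the grid. Let $Q_n$ be a rhombus of $|Q_n|=2n^2$ cells. We keep the edges in the closed set $Q_n$. At a boundary vertex $x$, we let $X_x$ flip the remaining edges at $x$, under the usual condition on the remaining faces. This still conserves the charges, and it is a boundary term of norm $O(n)$.

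We use the standard Poisson expansion of ${\rm Tr}\,e^{-\beta H}$ (see, e.g., Ref.~\cite{AN}). A history consists of initial occupations and of \emph{marks} in $[0,\beta)$. A mark at a vertex $x$ applies $X_x$ and has weight $d\tau$. A mark on a hopping bond applies the hop and has weight $t\,d\tau$. The history is allowed if every mark can act and the final configuration equals the initial one. Up to a factor $\exp[{\rm const}\,|Q_n|+O(n)]$, the trace is the probability of this event for independent uniform occupations and independent Poisson marks. The history of an edge on the grid is fixed by its initial value and the marks at its two ends. The condition therefore factorizes over the closed cells.

A \emph{weight} is a bounded nonnegative function of the variables in one closed cell, carried to the other cells by $\Gamma$. Fix a finite list of weights, and let $s$ assign one of them, $s_\Delta$, to each cell. Let $Z_n(s)$ be the expansion with $\prod_\Delta s_\Delta$ inserted. For the constant assignment $F$, put $p(F)=\limsup_n|Q_n|^{-1}\ln Z_n(F)$.

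\medskip\noindent\textbf{Lemma 1.} \emph{Fix $\beta$, $R$, and real numbers $u(F)>p(F)$. Then, uniformly in $s$,}
\[
 \ln Z_n(s)\le\sum_{\Delta\subset Q_n}u(s_\Delta)+o(n^2).
\]

\emph{Proof.} Absorbing constants into $u$, we may write $Z=\mathbb E\prod_\Delta f_\Delta$ with $0\le f_\Delta\le1$. This makes sense on any finite set of cells. It increases when cells are dropped, and it factorizes over sets that do not touch.

Let $\mathcal S_0$ contain all assignments of the plane. For $m\ge1$, let $\mathcal S_m$ contain those that are symmetric under all reflections in one family of parallel grid lines and that, along a strip of this family, are constant on runs of at least $2^{m-1}$ cells. Let $P_m$ be the positive part of
\[
 \limsup_n\,\sup_{s\in\mathcal S_m}|Q_n|^{-1}\Big[\ln Z_n(s)-\sum_\Delta u(s_\Delta)\Big].
\]
We must show that $P_0=0$. A rectangle or rhombus with sides of order $n$ can be filled with non-touching $\Gamma$-translates of $Q_k$, apart from a fraction $O(1/k+k/n)$. Hence $P_m$ bounds the same limit for such regions too.

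Take $s\in\mathcal S_m$ and slice $Q_n$ into $n$ strips parallel to one of its sides. If $m\ge1$, choose a side that is not parallel to the symmetry lines of $s$. Integrating over the interior of strip $j$ gives an operator $S_j$ between the $L^2$ spaces of the variables on its two bounding lines. Its kernel lies in $[0,1]$, and $Z_n(s)\le\prod_j\|S_j\|$. The kernel of $S_jS_j^*$ also lies in $[0,1]$, so
\begin{equation}\label{stack}
 \|S_j\|^{2n+2}\le{\rm Tr}(S_jS_j^*)^{n+1}\le\langle1,(S_jS_j^*)^n1\rangle .
\end{equation}
The right side is $Z$ for a stack of $2n$ successive mirror images of the strip.

The assignment obtained by reflecting this strip over the plane belongs to $\mathcal S_{m+1}$. This is clear for $m=0$. For $m\ge1$, $s_\Delta$ depends only on the coordinate of the center of $\Delta$ along the symmetry lines. Along a strip of another family, this coordinate alternately stays fixed and advances by $R/2$, so all runs double in length. Summing the logarithm of (\ref{stack}) over $j$ now gives $P_m\le P_{m+1}$.

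Finally, $s\in\mathcal S_m$ is constant on bands of width at least of order $2^m$. Fill $Q_n$ with translates of $Q_k$, and drop those on which $s$ is not constant. For large $k$, each remaining one has $\ln Z\le|Q_k|u(F)$. Thus $P_0\le P_m=O(1/k+k2^{-m})$. Let $m\to\infty$ and then $k\to\infty$. $\square$

\medskip
We first discuss $t=0$, with $R=1$. Lemma 1 with weights that fix the charges already gives (\ref{eos}). The harder task is to prove $\sigma>0$, which rules out fine mixtures of the phases. The idea is that two neighboring hexagons can flip in quick succession inside a pure phase, but not across an interface.

Orient the edges along three unit vectors with $d_1+d_2+d_3=0$. The group $\Gamma$ preserves the colors and this orientation. Its three orbits of edges are labeled by pairs of colors. For an edge $i$ from $x$ to $y$, let $\Pi_i$ project on the configurations in which $i$ is empty, $X_x$ can act, and $X_y$ can act after it. For an orbit $\mathcal O$, let $U=\sum_{i\in\mathcal O}\Pi_i$, omitting edges near the boundary.

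\medskip\noindent\textbf{Lemma 2.} \emph{There is $\kappa>0$ such that, in the sector $q\equiv1$ on $Q_n$ with $n$ large, the lowest eigenvalue of $H+U$ exceeds that of $H$ by at least $\kappa|Q_n|$.}

\emph{Proof.} The lowest eigenvalue of $H$ is $-\varepsilon n^2+o(n^2)$. The upper bound follows by restricting a periodic state, and the lower bound by averaging over translations and taking a limit.

Suppose the lemma fails along a subsequence. Take ground vectors of $H+U$ with nonnegative entries, average them over color-preserving translations, and pass to a limit state $\omega$. Then $h_0(\omega)=-\varepsilon<0$ and $\omega(\Pi_i)=0$ for $i\in\mathcal O$. Also, $\omega$ is nonnegative on operators with nonnegative entries, and $\omega([H+U,B])=0$ for local $B$.

Let $P$ be a local diagonal projector with $\omega(P)=0$, and take $B=PX_x$. In the commutator, all terms that begin or end with $P$ have zero expectation. What remains is $\sum_y\omega(X_yPX_x)=0$. Each term is nonnegative, so $\omega(X_xPX_x)=0$. By induction and a countable union, $\omega$ gives probability zero to the configurations from which $\Pi_i=1$ can be reached by finitely many flips.

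We show that this probability is in fact positive, using the dimer height function \cite{Thurston}. Let $\phi$ increase by $1-3n_j$ along each oriented edge $j$, where $n_j$ is the occupation. This is consistent because $q\equiv1$. Flips act exactly at the strict local extrema of $\phi$ and change the height there by $3$.

If two height functions $\phi'\le\phi$ differ at finitely many vertices, they are connected by flips. Indeed, among those vertices, one with the largest $\phi$ is a strict local maximum, since otherwise $\phi'$ would have an increment of at least $4$. We lower it and repeat.

Since $h_0(\omega)<0$, flippable hexagons occur with positive probability. Such a hexagon has an occupied edge in each direction. So, on a set of ergodic components of positive measure, the densities $\rho_1,\rho_2,\rho_3$ of occupied edges in the three directions are all positive. Let $i$ run from $x$ to $y$. For any vertex $v$ write $v-x=\sum_lk_ld_l$ with $\min_lk_l=0$, and put $\lambda(v)=\sum_lk_l$. The ergodic theorem and the boundedness of the increments give
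\[
 \phi(v)=\lambda(v)-3\sum_lk_l\rho_l+o(\lambda(v)).
\]
Hence $\phi-\lambda\to-\infty$ at infinity.

The cone $\lambda$ is itself a height function. For any $m\equiv\phi(x)\pmod3$, the function $\phi'=\min(\phi,m+\lambda)$ is therefore reached from $\phi$ by finitely many flips. For very negative $m$ it equals $m+\lambda$ near $x$. There $i$ is empty and $x$ is a local minimum. After $x$ is raised to $m+3$, the vertex $y$ has height $m+1$ and its neighbors have heights $m+2$ and $m+3$. So $y$ can flip and $\Pi_i=1$, a contradiction. $\square$

\medskip
\emph{Proof of Theorem 1.} Divide $[0,\beta)$ into slots of a small length $\delta$. An edge from $x$ to $y$ makes an \emph{excursion} in a slot if the marks at its ends during that slot are exactly $x,y,y,x$, in this order. The excursion has type 1 if the edge starts empty, and type 2 if it starts occupied. Let $A_i^{(q)}$ count the excursions of type $q$ of the edge $i$.

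If an edge of an active face $T$ makes an excursion of type $3-q_T$, then the vertices of $T$ carry at least six marks in that slot. To see this, let $T=xyz$ have charge 2, with its hole initially on $xy$. The mark at $x$ moves the hole to $xz$. The mark at $y$ requires it to be on $yz$, so a mark at $z$ must intervene. The same happens on the way back. The case of charge 1 follows by symmetry.

Fix a pattern of charges on $Q_n$. Give each face the indicator of its charge as a weight. For an active face $T$, with set of interface edges $J_T$, multiply this by
\[
 F_T=\prod_{i\in J_T}2^{-A_i^{(q_T)}+A_i^{(3-q_T)}} .
\]
These factors cancel across an interface between two active faces. They equal one on any other interface, whose ends cannot carry marks. Thus $\prod_TF_T=1$ on all allowed histories, and the partition function of the pattern is unchanged. Lemma 1 applies with the finite set of labels $(q_T,J_T)$.

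An inactive label has $p=0$. An active label with $J$ empty has $p\le\beta\varepsilon/2+C$. We claim that an active label with $J$ nonempty has
\begin{equation}\label{gain}
 p\le\beta\varepsilon/2+C-\beta(c\delta^3-C\delta^5)
\end{equation}
for large $\beta$, with constants independent of $\delta$ and $\beta$.

By symmetry take $q=1$. Let $\langle\cdot\rangle$ be the normalized measure on histories in the sector $q\equiv1$, and put $V=\beta|Q_n|$. Let $\mathcal O$ be the orbit of one edge of $J$, and $A=\sum_{i\in\mathcal O}A_i^{(1)}$. Let $B$ count the pairs (face, slot) with at least six marks. Then
\begin{equation}\label{CS}
 \Big\langle\prod_TF_T\Big\rangle\le\langle2^{-A}8^B\rangle
 \le\langle2^{-A}\rangle^{1/2}\langle64^B\rangle^{1/2}.
\end{equation}

The $m$-point correlation function of the marks is
\[
 \frac{{\rm Tr}\big[e^{-\tau_1H}X_{x_1}e^{-(\tau_2-\tau_1)H}\cdots X_{x_m}e^{-(\beta-\tau_m)H}\big]}{{\rm Tr}\,e^{-\beta H}},
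\]
which is at most $1$ by H\"older's inequality for traces. Split the faces into six classes of vertex-disjoint faces. Within a class, any $m$ given pairs (face, slot) all contribute to $B$ with probability at most $(3\delta)^{6m}$. Expanding the product over pairs, and using H\"older's inequality over the six classes, gives
\begin{equation}\label{rare}
 \langle64^B\rangle\le\exp(C\delta^5V).
\end{equation}

The same correlation bound gives $\langle2^{\mathcal N}\rangle\le e^V$ for the total number $\mathcal N$ of marks. Lemma 2 gives $\langle\exp(-\int U d\tau)\rangle\le e^{-\kappa V/2}$ for large $\beta$. Hence, outside an event of probability $2e^{-cV}$,
\[
 \mathcal N\le3V,\qquad\int U\,d\tau\ge\kappa V/4 .
\]
Let $\mathcal V_i$ consist of the ends of $i$ and their neighbors. Call a pair $(i,\text{slot})$, with $i\in\mathcal O$, \emph{available} if $\Pi_i=1$ at the start of the slot, and the marks in $\mathcal V_i$ during the slot are either absent or exactly $x,y,y,x$. Each mark affects a bounded number of pairs. For small $\delta$, the number of available pairs is therefore at least
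\[
 \delta^{-1}\int U d\tau-C\mathcal N\ge\kappa V/(8\delta).
\]
Split $\mathcal O$ into a bounded number of classes, in each of which the sets $\mathcal V_i$ are disjoint. Some class has at least $cV/\delta$ available pairs.

Fix a class and erase the excursions of its available pairs. This gives an allowed history with the same available pairs in that class. Conversely, excursions can be reinserted independently in these pairs, each with relative weight $\delta^4/24$. Conditioning on the erased history, and summing over the classes, we obtain
\begin{equation}\label{common}
 \langle2^{-A}\rangle\le2e^{-cV}+C(1-\delta^4/50)^{cV/\delta}\le Ce^{-c\delta^3V}.
\end{equation}
Equations (\ref{CS})--(\ref{common}) prove (\ref{gain}). Fix $\delta$ so small that $c\delta^3-C\delta^5>0$.

Faces of charges 0 and 3 cannot be adjacent, so every interface borders an active face. Apply Lemma 1 and sum over the at most $4^{|Q_n|}$ patterns. For some $\sigma'>0$, all large $\beta$, and $n\ge n(\beta)$, this gives
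\[
 \ln{\rm Tr}\,e^{-\beta(H+\varepsilon N_{\rm act}/2-\sigma'N_{\rm int})}\le C|Q_n| ,
\]
where $N_{\rm act}$ and $N_{\rm int}$ count active faces and interfaces. The left side is at least $-\beta\,\omega(H+\varepsilon N_{\rm act}/2-\sigma'N_{\rm int})$. Letting $n\to\infty$ and then $\beta\to\infty$ proves (\ref{main}).

Since $\alpha\le\min\{\nu,1,3-\nu\}$, Eq.~(\ref{main}) gives the lower bound in (\ref{eos}). Mixtures of minimizers with $q\equiv k$ and $q\equiv k+1$ attain it. Equality requires $I=0$, so the charge is almost surely the same on all faces. It also requires $\alpha=\min\{\nu,1,3-\nu\}$, which leaves only the values $k$ and $k+1$. $\square$

\medskip
We now turn on the hopping, which breaks both charge conservation and the reflection argument. A hop between two edges of a face changes the charge difference of the two faces across those edges. It thus has no matrix element between configurations in which neither edge is an interface. The Cauchy-Schwarz inequality gives
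\begin{equation}\label{hop}
 |h_t(\omega)-h_0(\omega)|\le Ct\sqrt{I(\omega)} .
\end{equation}
Together with Theorem 1, this yields
\begin{equation}\label{second}
 e_0(\nu)-Ct^2\le e_t(\nu)\le e_0(\nu).
\end{equation}

Fix $\mu$ and define the excess energy $\mathcal E=h_t-\mu\nu-g_t(\mu)\ge0$. Put $k=0$ if $\mu<-\varepsilon/2$, $k=2$ if $\mu>\varepsilon/2$, and $k=1$ otherwise. Let $w_T={\rm dist}(q_T,\{k,k+1\})$, with mean $w$. At $t=0$, a uniform phase whose charge lies outside $\{k,k+1\}$ has an excess energy of at least $\varepsilon/2$. Equations (\ref{main}) and (\ref{hop}), with $g_t\le g_0$, then give
\begin{equation}\label{base}
 I+w\le C(\mathcal E+t^2),
\end{equation}
uniformly in $\mu$. This controls the separation only up to lengths of order $t^{-2}$. To go further, we use the fact that cutting along a coarse grid costs little.

Call a periodic state \emph{uniform} for the grid of side $R$ if all cells almost surely have one and the same, nonrandom, total charge.

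\medskip\noindent\textbf{Lemma 3.} \emph{Let $\Phi$ be a real function of the charges in a cell, invariant under the symmetries of the cell, with mean $\bar\Phi(\omega)$ over cells. If $\mathcal E\ge\bar\Phi$ for all uniform states, then $\mathcal E\ge\bar\Phi-Ct/R$ for all periodic states.}

\emph{Proof.} Cutting changes the energy per unit cell by at most $Ct/R$. The cut Hamiltonian conserves the total charge of each cell. Each removed term transfers charge across a grid line, so it has zero expectation in a uniform state.

Let $G$ be the cut version of $H-\mu N-\frac12R^2\sum_\Delta\Phi_\Delta$, where $N$ is the particle number. Consider the sector on $Q_n$ in which all cells have a given total charge. The lowest energy of $G$ per unit cell in this sector is at least $g_t(\mu)-o(1)$. Otherwise, averaging its ground vectors over translations in $\Gamma$ would produce a uniform state with $\mathcal E<\bar\Phi$.

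Apply Lemma 1 with weights that fix the total charge of a cell and include the diagonal terms of $G$. Each has $p\le-\frac12\beta R^2g_t(\mu)+CR^2$. Summing over the assignments gives
\[
 \ln{\rm Tr}\,e^{-\beta G}\le-\beta n^2R^2g_t(\mu)+Cn^2R^2
\]
for large $n$. The left side is at least $-\beta\omega(G)$. Let $n\to\infty$ and then $\beta\to\infty$. $\square$

\medskip
For $y\in\mathbb R^2$, set $b(y)=1$ if $y$ lies in a face of charge at least $k+1$, and $b(y)=0$ otherwise. Let $D_r$ be the expectation of $|b(y+v)-b(y)|$, averaged over $y$ in the plane and over $v$ in the disk of radius $r$. Let $b_\Delta$ and $w_\Delta$ denote averages over a cell of side $R$. For integers $m\ge1$,
\begin{equation}\label{D}
\begin{gathered}
 D_r\le CrI,\qquad D_{mr}\le mD_r,\\
 \langle b_\Delta(1-b_\Delta)\rangle\le CD_R .
\end{gathered}
\end{equation}
The first bound counts the interfaces crossed by the segment from $y$ to $y+v$. The second is the triangle inequality. The third holds because $2b_\Delta(1-b_\Delta)$ is the average of $|b(y)-b(y')|$ over pairs in $\Delta$. Here and below, $\langle\cdot\rangle$ includes the average over cells.

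\medskip\noindent\textbf{Lemma 4.} \emph{There are $c_0,c_1,s_0>0$ such that, for small $t$ and $M=\lfloor c_0t^{-1/4}\rfloor$, all periodic states satisfy}
\[
 r\mathcal E\ge\tfrac12s_0(D_r-2t)\quad\text{for }r=2^jM,\ 0\le j\le c_1M .
\]

\emph{Proof.} By (\ref{base}) and (\ref{D}), the inequality
\begin{equation}\label{ind}
 r\mathcal E\ge s(D_r-\eta)
\end{equation}
holds at $r=M$, with $\eta=t$ and a constant $s=s_0\le1$. Suppose that it holds for all periodic states at some $r\ge M$, with $s_0/2\le s\le s_0$ and $t\le\eta\le2t$. We show that it holds at $2r$ with
\begin{equation}\label{flow}
 s'=s(1-C/M),\qquad\eta'=\eta(1+C/M).
\end{equation}
Iterating up to $c_1M$ times then proves the lemma. The constants $C$ below do not depend on $c_0\le1$.

Take the grid of side $R=Mr$, and first let the state be uniform. If $D_r\ge M\eta$, or if $r\mathcal E\ge D_r$, then $2r\mathcal E\ge s(1-1/M)D_{2r}$ by (\ref{D}), which suffices. Otherwise (\ref{base}) gives
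\begin{equation}\label{small}
 D_r\le2c_0^4M^{-3},\qquad w\le C(D_r/M+t^2).
\end{equation}
Let $\xi$ be the point of $[0,1]$ nearest to $\nu-k$. Uniformity implies $|b_\Delta-\xi|\le w_\Delta$ in every cell. Replacing $b$ by $1-b$ if necessary, assume $\xi\le\frac12$. By (\ref{D}), $\xi\le C(MD_r+w)$. Thus $M^2\xi$ is as small as we wish when $c_0$ is small.

Write $D_r=2\bar b-2\chi$, where $\bar b$ is the mean of $b$ and $\chi$ is the mean of $b(y)b(y+v)$. A disk of radius $r$ centered in $\Delta$ meets only cells that touch $\Delta$. Let $w^*_\Delta$ be the sum of $w_{\Delta'}$ over these cells, including $\Delta$. The average of $b$ over the disk is at most $CM^2\xi+\min(1,CM^2w^*_\Delta)$. Multiply by $b(y)$ and average, using $b_\Delta\le\xi+w_\Delta$ in the second term. Since $M^2\xi\le1$, we get
\begin{equation}\label{chi}
 \chi\le CM^2\xi\,\bar b+Cw .
\end{equation}
Choose $c_0$ so that $CM^2\xi\le\frac12$. Then $\bar b\le D_r+Cw$, and so also $\xi\le D_r+Cw$. By (\ref{small}) this improves our bound to $M^2\xi\le C/M$. Inserting it in (\ref{chi}) gives $\chi\le C(D_r/M+t^2)$, whence
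\[
 D_{2r}\le2\bar b=D_r+2\chi\le(1+C/M)D_r+Ct^2 .
\]
In this case, therefore, doubling the scale hardly increases $D$. Because $\mathcal E\ge0$, we have $2r\mathcal E\ge r\mathcal E\ge s(D_r-\eta)$. As $t^2\le\eta/M$, this proves (\ref{ind}) at $2r$, with (\ref{flow}), for all uniform states.

Let $D'_{2r}\le D_{2r}$ count only the pairs that lie in a common cell. It is the mean of a cell function. Lemma 3 gives, for all periodic states,
\[
 2r\mathcal E\ge s'(D'_{2r}-\eta')-Ct/M .
\]
It suffices to treat translation-invariant states, for which we may average over the lattice translates of the grid. A given pair at distance at most $2r$ is separated by a fraction at most $C/M$ of these translates. Hence $D'_{2r}\ge(1-C/M)D_{2r}$. Both errors are absorbed by enlarging $C$ in (\ref{flow}). $\square$

\medskip
\emph{Proof of Theorem 2.} Let $\ell_*$ be the largest scale in Lemma 4, so that $\ell_*\ge\ell$ for small $c$. A canonical ground state with $0<\nu<3$ is a ground state at some $\mu$, and the cases $\nu=0,3$ are trivial. So we may assume $\mathcal E=0$.

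Lemma 4 gives $D_r\le2t$ at its dyadic scales. Comparing disks gives $D_R\le8t$ for $M\le R\le\ell_*$. For $R<M$, Eqs.~(\ref{base}) and (\ref{D}) give $D_R\le CMt^2\le Ct$. Since
\[
 {\rm dist}(\nu_\Delta,\{k,k+1\})\le2b_\Delta(1-b_\Delta)+w_\Delta ,
\]
the mean of the left side is at most $C_1t$, for a constant $C_1$. This proves (a).

Let $\mu_k$ be a supporting slope of $e_t$ at $\nu=k+\frac12$. Equations (\ref{eos}) and (\ref{second}) give $\mu_k=(k-1)\varepsilon+O(t^2)$. The function $Y(\nu)=e_t(\nu)-\mu_k\nu-g_t(\mu_k)$ is convex and nonnegative, and it vanishes at $k+\frac12$. At $\mu=\mu_k$, every uniform state has $\mathcal E\ge Y(\nu_\Delta)$. Apply Lemma 3, with $R=\ell_*$, to a ground state of mean charge $k+\frac12$. This gives $\langle Y(\nu_\Delta)\rangle\le Ct/\ell$.

Put $\gamma=10C_1t$. In this state, $\nu_\Delta$ is within $\gamma$ of $\{k,k+1\}$ with probability at least $\frac9{10}$, and its mean is $k+\frac12$. For small $t$, each of the events $\nu_\Delta\le k+\gamma$ and $\nu_\Delta\ge k+1-\gamma$ therefore has probability at least $\frac14$. By convexity, $Y\le Ct/\ell$ on $[k+\gamma,k+1-\gamma]$. This proves (b).

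Suppose that a ground state at $\mu>\mu_k$ has $\nu\le k+1-2\gamma$. Then $\mu-\mu_k$ is a supporting slope of $Y$ at $\nu$, so
\[
 (\mu-\mu_k)\gamma\le Y(k+1-\gamma)\le Ct/\ell .
\]
Thus $\mu-\mu_k\le C/\ell$. The case $\mu<\mu_k$ is the same, and (c) follows. $\square$

\medskip
These estimates also control the superfluid density. As in Ref.~\cite{RTJM}, let $\rho_s=\langle W_1^2+W_2^2\rangle/(4t\beta)$, where $W_1,W_2$ are the winding numbers in the canonical ensemble on an $L\times L$ torus, and $\beta=2L/t$. Spread a boundary twist uniformly over the torus. The exchange terms acquire no phase, because they produce no net displacement. The Peierls-Bogoliubov inequality, at second order in the twist, gives
\[
 \langle W_1^2+W_2^2\rangle\le C\beta L^{-2}|\langle H_{\rm hop}\rangle| ,
\]
where $H_{\rm hop}$ is the hopping term. As $L\to\infty$, every limit of these thermal states is a ground state. Equations (\ref{main}), (\ref{hop}), and (\ref{second}) give it $I\le Ct^2$ and a hopping energy of at most $Ct^2$ per unit cell. Restoring $K$, at every filling,
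\begin{equation}
 \limsup_{L\to\infty}\rho_s\le Ct/K .
\end{equation}

In conclusion, the phase separation observed in Ref.~\cite{RTJM} is an exact property of the infinite lattice at $K/t=\infty$, where the equation of state is fixed by the single dimer energy $\varepsilon$. It comes with a positive line tension, even between the two solids, where the resonating-hexagon picture predicts none. At large finite $K/t$, the three transitions are located to $O(t^2/K)$ and are sharp beyond all orders in $t/K$. Our results have limits. For $t>0$ we bound the width of the density jumps, the deviation from the plateau values, and $\rho_s$, but we do not prove that they vanish. We have not evaluated the constants, so we make no claim at the particular couplings that were simulated. Nor do we address the crystalline order within the solids. Because the argument uses so little about those phases, it may also apply to other ring-exchange models with locally conserved charges.

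\end{document}
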